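\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{hypo}{Hypothesis}
\newtheorem{assu}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bor}{\beta_n^{\mathrm{or}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Detecting Interference in A/B Testing with Optimal Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An A/B test with increasing allocation can be screened for interference by the permutation tests of Han, Li, Mao and Wu. Their general test is valid in finite samples, but it discards the outcomes of half of the units. We show that this loss is unnecessary. We introduce a procedure that bets on the treatments of the units in random order and averages the result over orders. It is valid in finite samples under the same hypothesis and no other. We then determine when a valid test can asymptotically match an oracle randomization test that knows every direct effect. For local alternatives with conditionally independent outcomes, allowing any interference structure and any outcome distribution, this is possible at all levels if and only if the interference does not imitate a direct effect. Whenever it is possible, our procedure achieves it. For linear exposures and Gaussian errors we give an explicit algorithm that attains the Neyman--Pearson bound. In that model the permutation test has efficiency at most one half, whatever its test statistic.
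\end{abstract}

\section{Introduction}
Online platforms usually release a feature in stages, treating a larger share of the units in each of a sequence of randomized experiments. The standard analysis presumes that one unit's treatment does not affect another unit's outcome. This is doubtful in social networks and marketplaces, so it is useful to test it on the data that the release has already produced.

\citet{han} gave permutation tests for this purpose. Their general validity theorem (Theorem~2 there) controls the level in finite samples, whatever the direct effects, time trends and carryover effects may be. The obstacle is that the null hypothesis does not say how a unit would have responded to a different treatment of its own. They therefore keep the outcomes of one half of the units, the \emph{focal} units, and permute the treatments of the other half. They study power by simulation.

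In this work we ask how much power is compatible with that guarantee. Under a condition that we show to be necessary, the answer is that unknown direct effects asymptotically cost nothing.

\subsection{A motivating example and our contribution}
Suppose that outcomes have Gaussian errors and shift in proportion to the fraction of treated neighbors in a network. Let $\lambda$ be the overall signal-to-noise ratio, $\Phi$ the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$. An analyst who knew all direct effects would have limiting power $\Phi(\lambda-z_\alpha)$. We will see that the test of \citet{han} has limiting power at most $\Phi(\lambda/\sqrt2-z_\alpha)$. At the 5\% level, a signal detected by the first with probability 80\% is detected by the second with probability below 55\%.

We close this gap and obtain the following results.
\begin{enumerate}
\item We give a family of tests that is valid in finite samples under the no-interference hypothesis alone (Theorem~\ref{theo:valid}). It contains the general tests of \citet{han}, but it does not need focal units.
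\item Our main result, Theorem~\ref{theo:main}, is a necessary and sufficient condition for a valid test to match the oracle against a local alternative. When the condition holds, a test in our family matches the oracle, and so is asymptotically most powerful among all valid tests. The condition covers evenly spread interference of any form on graphs of maximum degree $o(n)$.
\item For linear exposures, an explicit algorithm reaches $\Phi(\lambda-z_\alpha)$ while estimating the direct effects and the error covariance (Theorem~\ref{theo:linear}). Proposition~\ref{prop:focal} proves the factor-two loss of the permutation test. For households of two, it proves the same loss for every conditional randomization test.
\end{enumerate}

The idea is as follows. Reveal the units one at a time. The natural statistic sums products of one unit's outcome and another unit's treatment, so each new unit adds two increments. One pairs its treatment with earlier outcomes. The other pairs its outcome with earlier treatments. Only the first is a fair gamble under the null hypothesis. However, the two increments have the same total over the possible choices of the last unit. Hence we can stake twice as much on the first and average over orders.

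\subsection{Related work}
Conditional randomization tests with focal units were introduced by \citet{aronow} and \citet{athey}, and extended by \citet{basse} and \citet{puelz}. The power calculations of \citet{puelz} and \citet{yanagi} compare tests within that family. \citet{zhong} avoids conditioning by comparing pairs of assignments, and \citet{tiwari} obtain extra randomness from a random graph model. \citet{gao} prove that no test has nontrivial worst-case power against a whole exposure mapping model, and they give a uniformly consistent test against linear-in-means alternatives. Their impossibility result is compatible with ours, because our tests are aimed at a specified form of interference. We know of no earlier finite-sample valid test of no interference that has been shown to be asymptotically most powerful among all valid tests.

Several of our tools are borrowed. Betting on randomized treatments appears in \citet{duan}. Averaging a betting score over orders and comparing it with a randomized threshold appear in \citet{ramdas}. Tracking the conditional expectation of a target test is used by \citet{koning}, and hedging with the heat equation by \citet{shafer}. \citet{guo} recover power lost to data splitting, with asymptotic validity. The optimality of randomization tests for sharp null hypotheses goes back to \citet{lehmann}. The new step here is to enlarge the bets so that their average over orders also reproduces the increments on which no bet is allowed.

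\section{Problem Setup}
We use the design of \citet{han}. There are $n$ units and $K\ge1$ experiments, with treatment probabilities $0<\pi_1<\dots<\pi_K<1$. The treatment paths $W_i=(W_{i,1},\dots,W_{i,K})\in\{0,1\}^K$ are independent across units, are nondecreasing in $k$, and satisfy $\PP(W_{i,k}=1)=\pi_k$. Let $p_*>0$ be the smallest probability of the $K+1$ possible paths. Write $W=(W_1,\dots,W_n)$, $Z_i=W_i-\E W_i$ and $\Sigma_W=\Cov(W_i)$.

Unit $i$ has potential outcomes $Y_i(w)\in\mathbb{R}^K$, and we observe $Y_i=Y_i(W)$. Write $D_i=(W_i,Y_i)$ and $D_I=(D_i)_{i\in I}$. Covariates and graphs are fixed and may be used freely.

\begin{hypo}[No cross-unit interference]\label{hypo}
For every $i$, $Y_i(w)$ depends on $w$ only through $w_i$.
\end{hypo}

We identify a test with its rejection probability $\phi\in[0,1]$ given the data. It is \emph{valid at level $\alpha$} if $\E\phi\le\alpha$ for every fixed table of potential outcomes satisfying Hypothesis~\ref{hypo}. The same bound then holds for random tables that are independent of $W$. Limits are taken as $n\to\infty$, with $K$, the $\pi_k$ and $\alpha\in(0,1)$ fixed.

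\section{Testing for interference}
\subsection{Testing under general assumptions}
A \emph{plan} is an ordered list of disjoint blocks of units $\mathcal J_1,\mathcal J_2,\dots$. It is drawn by a known rule that may use $W$ but not the outcomes. A \emph{bet} on $\mathcal J_t$ is a nonnegative function of the plan, the data of the earlier blocks, and the treatments of $\mathcal J_t$. We require that, for any fixed values of the earlier outcomes, its conditional mean given the plan and the earlier treatments is at most one. This requirement involves only the design.

\begin{algorithm}[htbp]
\caption{Testing for interference by betting.}\label{alg:general}
{\bf Input:} Data $D_1,\dots,D_n$, a rule for plans, bets, a number of repetitions $B$.
\begin{enumerate}
\item For $l=1,\dots,B$, draw a plan and let $e^{(l)}$ be the product of the bets on its blocks.
\item Let $\bar e=B^{-1}\sum_l e^{(l)}$, and draw $\zeta\sim\mathrm{Unif}[0,1]$ independently.
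\end{enumerate}
{\bf Output:} The $p$-value $p=\min\{1,\zeta/\bar e\}$, with $p=1$ if $\bar e=0$.
\end{algorithm}

At level $\alpha$, Algorithm~\ref{alg:general} rejects with probability $\min\{1,\alpha\bar e\}$. Algorithms 1, 2 and 4 of \citet{han} correspond to $B=1$ and two blocks, the focal units followed by the rest. The first bet is $1$, and the second is their rejection probability divided by $\alpha$.

\subsection{Testing with a linear exposure}
Let $A$ be a known nonnegative $n\times n$ matrix with zero diagonal and Frobenius norm $\|A\|_F=1$. Define the centered exposure $H_i=\sum_jA_{ij}Z_j$. Up to scale and centering, this includes the number or fraction of treated friends and any weighted average of competitors' treatments. The following model guides our choice of bets. It is not needed for validity.

\begin{assu}[Linear exposure]\label{assu:linear}
The outcomes are
\[
Y_i=f_i(W_i)+\theta\,\Lambda(W_i)H_i+\varepsilon_i ,
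\]
where the $\varepsilon_i$ are i.i.d.\ $N(0,\Sigma)$ and independent of $W$. The scalar $\theta\ge0$, the positive definite matrix $\Sigma$ and the known $K\times K$ matrices $\Lambda(w)$ do not depend on $n$. Moreover
\[
\nu(\Sigma):=\E\tr\{\Lambda(W_1)^\top\Sigma^{-1}\Lambda(W_1)\Sigma_W\}>0 .
\]
\end{assu}

The matrix $\Lambda$ allows for carryover and for interaction with a unit's own treatment. The mean of the uncentered exposure is absorbed into $f_i$. The signal-to-noise ratio is $\lambda=\theta\sqrt{\nu(\Sigma)}$. For a smoothing parameter $\gamma\in(0,1)$, define
\begin{equation}\label{eq:u}
u(v,s)=\gamma+\frac{1-\gamma}{\alpha}\,\Phi\Big(\frac{s-z_\alpha\sqrt{1+\gamma}}{\sqrt{1+\gamma-v}}\Big),\qquad 0\le v\le1 .
\end{equation}
Then $u(0,0)=1$, $\gamma\le u\le1/\alpha$ and $\partial_vu+\frac12\partial_s^2u=0$. Each derivative of $u$ is bounded. The function $\alpha u(1,s)$ is a smoothed version of $\one\{s>z_\alpha\}$.

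\begin{algorithm}[htbp]
\caption{Testing for interference with a linear exposure.}\label{alg:linear}
{\bf Input:} Data $D_1,\dots,D_n$, matrices $A$ and $\Lambda$, parameters $\alpha,\gamma,n_0,B$.
\begin{enumerate}
\item Choose $n_0$ pilot units uniformly at random. From their data compute estimates $\hat f_i$ and a positive definite $\hat\Sigma$. Let $V$ be the set of the other $N=n-n_0\ge2$ units. Restrict $A$ to $V$ and rescale it to have Frobenius norm one (output $p=1$ if it is zero).
\item For $i\in V$ let $U_i=\nu(\hat\Sigma)^{-1/2}\Lambda(W_i)^\top\hat\Sigma^{-1}(Y_i-\hat f_i(W_i))$. Let $v_t=t(t-1)/\{N(N-1)\}$.
\item For $l=1,\dots,B$, order $V$ uniformly at random and set $T=0$ and $e^{(l)}=1$. For $t=1,\dots,N$, let $j$ be the $t$-th unit, let $I$ be the set of earlier units, and do the following.
\begin{enumerate}
\item Compute $G=\sum_{i\in I}A_{ij}U_i$ and $c=2\,\partial_s\log u(v_{t-1},T)$.
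\item If $|c|\,\|G\|_1\le1$, multiply $e^{(l)}$ by $1+c\,Z_j^\top G$.
\item Add $Z_j^\top G+U_j^\top\sum_{i\in I}A_{ji}Z_i$ to $T$.
\end{enumerate}
\end{enumerate}
{\bf Output:} The $p$-value of Algorithm~\ref{alg:general}, computed from $e^{(1)},\dots,e^{(B)}$.
\end{algorithm}

Each order in Algorithm~\ref{alg:linear} takes time linear in the number of units and edges. The factor $2$ in step 3(a) is the doubling of the stake described in the introduction.

\section{Validity of the testing procedures}
\begin{theo}\label{theo:valid}
Under Hypothesis~\ref{hypo}, the $p$-values of Algorithms~\ref{alg:general} and~\ref{alg:linear} satisfy $\PP(p\le\alpha)\le\alpha$ for every $n$, every $B$ and every $\alpha\in(0,1)$.
\end{theo}

\begin{proof}
Fix the potential outcomes and consider one plan. Let $\mathcal F_t$ be generated by the plan and the treatments of its first $t$ blocks. By Hypothesis~\ref{hypo}, the outcomes of these blocks are $\mathcal F_t$-measurable. Hence the $t$-th bet has conditional mean at most one given $\mathcal F_{t-1}$, and $\E e^{(l)}\le1$. It follows that $\PP(p\le\alpha)=\E\min\{1,\alpha\bar e\}\le\alpha$.

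Algorithm~\ref{alg:linear} is a special case. Its first block is the pilot, with bet $1$, and the other blocks are single units. The quantities $c$ and $G$ depend only on earlier blocks. Since $\E Z_j=0$ and $\|Z_j\|_\infty\le1$, the factor in step 3(b) is a bet.
\end{proof}

\section{Power of the testing procedures}
We use the Hoeffding decomposition. A square-integrable function of independent variables is an orthogonal sum of components, one for each subset of the variables. Each component depends only on its own variables and has mean zero in each of them. A consequence is the Efron--Stein inequality: $\Var(g)\le\sum_j\E(g-g_j)^2$ whenever $g_j$ does not involve the $j$-th variable. The inequality also holds when $g_j$ is $g$ with that variable resampled.

Our first lemma controls the average over orders.

\begin{lemm}\label{lemm:order}
Let $V$ be a set of units with independent data. For $j\in I\subseteq V$, let $b_{I,j}\ge0$ be a function of $W_j$ and $D_{I\setminus j}$ with mean one over $W_j$. Let $\psi_I$ be the average of $\prod_sb_{\{j_1,\dots,j_s\},j_s}$ over all orders $j_1,j_2,\dots$ of $I$. Let $u_I$ be integrable functions of $D_I$ with $u_\emptyset=1$, and put
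\[
r_I=\sum_{j\in I}(u_{I\setminus j}\,b_{I,j}-u_I).
\]
If $I_t$ denotes a uniformly random $t$-subset of $V$, independent of the data, then for $m\le|V|$,
\[
\E|\psi_{I_m}-u_{I_m}|\le\sum_{t=1}^m\frac1t\,\E|r_{I_t}| .
\]
\end{lemm}

\begin{proof}
Let $|I|=t$. Conditioning on the last unit gives $t\psi_I=\sum_j\psi_{I\setminus j}b_{I,j}$, so
\[
t(\psi_I-u_I)=\sum_{j\in I}(\psi_{I\setminus j}-u_{I\setminus j})\,b_{I,j}+r_I .
\]
Take absolute values and expectations. Each factor $b_{I,j}$ integrates to one. Removing a random unit from $I_t$ gives a copy of $I_{t-1}$, and the claim follows by induction.
\end{proof}

The second lemma is a form of hypercontractivity for global functions \citep{keevash,keller}. We include the short proof.

\begin{lemm}\label{lemm:four}
Let $g=\sum_Jg_J$ be the Hoeffding decomposition of a bounded Hilbert-valued function of independent $X_1,\dots,X_m$. Put $\Delta_{J'}g=\sum_{J\supseteq J'}g_J$. Then
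\[
\E\Big|\sum_J2^{-|J|}g_J\Big|^4\le\sum_{J'}\E\Big[\big(\E[\,|\Delta_{J'}g|^2\mid X_{J'}]\big)^2\Big].
\]
\end{lemm}

\begin{proof}
If $\E X=0$, expanding and using $2|a||X|^3\le2|a|^2|X|^2+\frac12|X|^4$ gives
\[
\E|a+X/2|^4\le|a|^4+2|a|^2\E|X|^2+\tfrac3{16}\E|X|^4\le(\E|a+X|^2)^2+\E|X|^4 .
\]
This is the case $m=1$. In general, apply it to $X_1$ with the other variables fixed. In the first resulting term, regard $g$ as taking values in the Hilbert space of square-integrable functions of $X_1$. Induction then gives the terms with $1\notin J'$. In the second, fix $X_1$ and apply induction to $\Delta_{\{1\}}g$. This gives the terms with $1\in J'$.
\end{proof}

\subsection{Under general alternatives}
Let $P$ be a baseline law under which $Y_i=f_i(W_i,R_i)$. Here the $f_i$ are arbitrary, and the noise variables $R_i$ take values in Euclidean spaces and are independent of each other and of $W$. Any outcome distribution can be written in this way, including a discrete one. The alternative perturbs each outcome slightly, in a way that may depend on all treatments.

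\begin{assu}[Local alternative]\label{assu:local}
The law $Q$ has density $L=\prod_i(1+\xi_i)$ with respect to $P$, where $\xi_i=\xi_i(Y_i,W)$ and $\E_P[\xi_i\mid W]=0$. There are a constant $C_0$ and positive numbers $\delta_n\to0$ such that, everywhere,
\[
|\xi_i|\le\delta_n\qquad\text{and}\qquad\sum_i\E_P[\xi_i^2\mid W]\le C_0 .
\]
\end{assu}

Consider an oracle who knows the $f_i$ and observes $R$. Under $P$ it can fill in the whole table of potential outcomes and run a Fisher randomization test. Its best power is
\[
\bor(\alpha)=\max\big\{\E_Q\phi:\ 0\le\phi(W,R)\le1,\ \E_P[\phi\mid R]\le\alpha\big\}.
\]
Each fixed value of $R$ gives a table satisfying Hypothesis~\ref{hypo}. Therefore \emph{no valid test has power above $\bor(\alpha)$}.

A \emph{direct-effect statistic} is a sum $v=\sum_jv_j(W_j,R_j)$ in which each $v_j$ has mean zero under $P$ in each of its two arguments. An example is a comparison of the residuals of treated and control units. The alternative shifts such a statistic by
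\[
\rho(v)=\E_Q[v\mid W]=\sum_j\E_P[\xi_jv_j\mid W].
\]
The extent to which the interference imitates a direct effect is measured by
\[
\chi_n=\sup\big\{\E\rho(v)^2:\ v\text{ is a direct-effect statistic and }\E_Pv^2\le1\big\}.
\]
By the Cauchy--Schwarz inequality, $\chi_n\le C_0$.

\begin{theo}\label{theo:main}
Under Assumption~\ref{assu:local}, the following are equivalent.
\begin{enumerate}
\item[(i)] $\chi_n\to0$.
\item[(ii)] For every $\alpha$, Algorithm~\ref{alg:general} with suitable plans, bets and $B$ has power $\bor(\alpha)-o(1)$.
\item[(iii)] For every $\alpha$, some test that is valid at level $\alpha$ has power $\bor(\alpha)-o(1)$.
\end{enumerate}
\end{theo}

As in the Neyman--Pearson lemma, the test in (ii) is tuned to $P$ and $Q$. Its validity does not depend on either being correct.

\begin{proof}
Theorem~\ref{theo:valid} shows that (ii) implies (iii). Below, expectations are under $P$ unless indicated, $\|\cdot\|$ is the $L^2(P)$ norm, and $\delta=\delta_n$ is small. Constants $C$ do not depend on $n$. Let $\Delta_jg$ be $g$ minus its mean over $R_j$. Let $g_{S,J}$ be the Hoeffding component of $g$ that involves $W_S$ and $R_J$.

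For a function $F$ of $W$, put
\[
\mathcal T_jF=\E[F\xi_j\mid W_j,R_j]-\E[F\xi_j\mid R_j].
\]
This has mean zero in each argument, and $\E[F\rho(v)]=\sum_j\E[v_j\mathcal T_jF]$. An operator and its adjoint have the same norm, so
\begin{equation}\label{eq:adjoint}
\chi_n=\max_{\|F\|\le1}\sum_j\|\mathcal T_jF\|^2 .
\end{equation}

\textbf{Proof that (i) implies (ii).} We may treat $R$ as observed and include $R_i$ in $D_i$. To see this, draw each $R_i$ independently from its conditional law under $P$ given $(W_i,Y_i)$. This gives the correct joint law under both $P$ and $Q$, because $L$ is a function of $(W,Y)$. It also preserves Hypothesis~\ref{hypo}, because each draw uses only the unit's own data and an independent seed.

Fix $\kappa>1$, $\gamma,\eta\in(0,1)$ and an integer $d\ge1$.

\emph{Step 1: a smooth oracle test.} Let $\Psi(x)=1/(1+e^{-x})$. Define $\phi=\Psi(\kappa(\log L-c))$, where $c=c(R)$ is the unique value for which $\E[\phi\mid R]=\alpha$. Let $\phi^*$ be the oracle test and $x=\log L-c$. Then
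\begin{equation}\label{eq:smooth}
\E[(\phi^*-\phi)L]\le\E[(\phi^*-\phi)(L-e^c)]\le\E\big[L\,e^{-\kappa|x|}\,|1-e^{-x}|\big]\le\frac1{\kappa-1}.
\end{equation}

Define $\phi_j$ and $c_j$ in the same way with $L/(1+\xi_j)$ in place of $L$. Neither involves $R_j$. Put $\ell_j=\log(1+\xi_j)$ and $\theta_j=c-c_j$. By monotonicity, $|\theta_j|\le\sup|\ell_j|\le2\delta$. We have
\[
\phi-\phi_j=\kappa\,\omega_j(\ell_j-\theta_j),
\]
where $\omega_j\in(0,1/4]$ is the average of $\Psi'$ between the two arguments. Since $\E[\phi-\phi_j\mid R]=0$, the value $\theta_j$ is the $\omega_j$-weighted mean of $\ell_j$ over $W$. Therefore
\begin{equation}\label{eq:weighted}
\E[\omega_j(\ell_j-\theta_j)^2]+\E[\omega_j\theta_j^2]=\E[\omega_j\ell_j^2]\le\E\xi_j^2 .
\end{equation}
Our target for $\bar e$ is $h=\gamma+(1-\gamma)\phi/\alpha$. It satisfies $\gamma\le h\le1/\alpha$ and $\E[h\mid R]=1$. Since $\Delta_j\phi=\Delta_j(\phi-\phi_j)$, we get
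\begin{equation}\label{eq:influence}
|\Delta_jh|\le C_1\delta,\qquad\sum_j\|\Delta_jh\|^2\le C_1,
\end{equation}
where $C_1$ depends only on $\alpha$, $\kappa$ and $C_0$.

\emph{Step 2: the components on which we cannot bet are small.} We claim that
\begin{equation}\label{eq:bad}
\sum_{S\subseteq J,\ 1\le|J|\le d}\|h_{S,J}\|^2\le C(\chi_n+\delta^2).
\end{equation}
The terms with $S=\emptyset$ vanish because $\E[h\mid R]=1$. So it suffices to bound $\sum_j\|\Pi_j\phi\|^2$, where $\Pi_j$ projects onto the components with $j\in S\subseteq J$ and $|J|\le d$. Note that $\Pi_j\phi_j=0$.

Let $G=\Psi'(\kappa(\log L-c))$, and let $G_j$ be its mean over $R_j$. Since $\log\Psi'$ is $1$-Lipschitz, $|\omega_j-G|\le C\delta\omega_j$ and $|G-G_j|\le C\delta$. With \eqref{eq:weighted}, this gives
\[
\phi-\phi_j=\kappa G_j\xi_j-\kappa G\theta_j+\epsilon_j,\qquad\sum_j\|\epsilon_j\|^2\le C\delta^2 .
\]
Consider first $G\theta_j$. The projection $\Pi_j'$ onto the components with $j\in S$ and $|S|\le d$ acts on $W$ only. It commutes with multiplication by $\theta_j(R)$, and its range contains that of $\Pi_j$. Hence
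\[
\sum_j\|\Pi_j(G\theta_j)\|^2\le4\delta^2\sum_j\|\Pi_j'G\|^2\le4d\,\delta^2 .
\]
Next let $G^J=\sum_SG_{S,J}$, so that $G_j\xi_j=\sum_{J\not\ni j}G^J\xi_j$. All components of $G^J\xi_j$ have noise set $J\cup\{j\}$. These terms are therefore orthogonal, and only those with $|J|<d$ survive $\Pi_j$. Fix such a $J$, a value of $R_J$, and a value $w$ of $W_J$. For every $j\notin J$, the function $\Pi_j(G^J\xi_j)$ then equals $\mathcal T_jF$, where
\[
F=G^J\,\one\{W_J=w\}/\PP(W_J=w).
\]
Apply \eqref{eq:adjoint}, average over $R_J$ and $w$, and use $\PP(W_J=w)\ge p_*^d$. This gives
\[
\sum_j\|\Pi_j(G_j\xi_j)\|^2\le\chi_n\,p_*^{-d}\sum_J\|G^J\|^2\le\chi_n\,p_*^{-d},
\]
and \eqref{eq:bad} follows.

\emph{Step 3: the bets.} For a pair $(S,J)$ write $k=|S\cup J|$ and $a=|S\setminus J|$. Call the pair \emph{good} if $a\ge1$ and $k\le d$. Define
\[
u_I=\E[h\mid D_I]\ge\gamma,\qquad
g_{I,j}=\sum_{\substack{\text{good},\ S\cup J\subseteq I\\ j\in S\setminus J}}\frac ka\,h_{S,J},\qquad
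\iota_j=\sum_{\text{good},\ j\in S\setminus J}\|h_{S,J}\|^2 .
\]
The function $g_{I,j}$ depends only on $W_j$ and $D_{I\setminus j}$, and it has mean zero over $W_j$. Let $E_{I,j}$ be the event that $|g_{I,j}|>\gamma$ for some value of $W_j$. Take $b_{I,j}=1$ on $E_{I,j}$ and $b_{I,j}=1+g_{I,j}/u_{I\setminus j}$ otherwise. This is a bet with mean one.

Let $V=\{j:\iota_j\le\delta\}$, $N=|V|$ and $m=\lfloor(1-\eta)N\rfloor$. Since $\sum_j\iota_j\le d/\alpha^2$, at most $C/\delta$ units lie outside $V$. The plan takes the first $m$ units of a uniformly random order of $V$, one at a time, with the bets $b_{I,j}$. Call this set of units $I_m$. All remaining units form a last block, with bet $\E[h\mid D_{I_m},W]/u_{I_m}$.

Each component $h_{S,J}$ with $S\cup J\subseteq I$ occurs $k$ times in $\sum_{j\in I}(u_I-u_{I\setminus j})$. A good one also has total coefficient $k$ in $\sum_{j\in I}g_{I,j}$. Hence, in the notation of Lemma~\ref{lemm:order},
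\begin{equation}\label{eq:residual}
r_I=-\sum_{\text{not good},\ S\cup J\subseteq I}k\,h_{S,J}-\sum_{j\in I}g_{I,j}\one_{E_{I,j}} .
\end{equation}
For $t\le m$ and $k\ge1$, we have $\PP(S\cup J\subseteq I_t)\le(t/N)(1-\eta)^{k-1}$. Also $\sum_{t\le N}(tN)^{-1/2}\le2$. By orthogonality and \eqref{eq:bad}, the first sum in \eqref{eq:residual} contributes to the bound of Lemma~\ref{lemm:order} at most
\[
2\Big(\sum_{\text{not good}}k^2(1-\eta)^{k-1}\|h_{S,J}\|^2\Big)^{1/2}\le o(1)+\frac2\alpha\sup_{k>d}k(1-\eta)^{(k-1)/2}.
\]

For the second sum we show that
\begin{equation}\label{eq:fourth}
\E g_{I,j}^4\le C\iota_j(\iota_j+\delta^2).
\end{equation}
Let $\tilde g$ be $g_{I,j}$ with each component multiplied by $2^{|S|+|J|}$. Apply Lemma~\ref{lemm:four} to $\tilde g$ as a function of the $2n$ variables $W_i,R_i$. Its terms are indexed by pairs $(S',J')$ with $|S'|,|J'|\le d$. Put
\[
X_{S',J'}=\E[(\Delta_{S',J'}\tilde g)^2\mid W_{S'},R_{J'}]\le p_*^{-d}\,\E[(\Delta_{\emptyset,J'}\tilde g)^2\mid R_{J'}].
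\]
If $J'=\emptyset$, the right side is at most $C\iota_j$. Suppose $J'\ne\emptyset$. The components with $J\supseteq J'$ remain orthogonal when $R_{J'}$ is fixed, so the right side is at most $C\,\E[(\Delta_{\emptyset,J'}h)^2\mid R_{J'}]$. This is at most $C\delta^2$ by \eqref{eq:influence}, since $\Delta_{\emptyset,J'}=\prod_{i\in J'}\Delta_i$. Finally $\sum_{S',J'}\E X_{S',J'}\le4^d\|\tilde g\|^2\le C\iota_j$. This proves \eqref{eq:fourth}.

Now $\E[|g_{I,j}|\one_{E_{I,j}}]\le\gamma^{-3}p_*^{-1}\E g_{I,j}^4$ and $\PP(j\in I_t)=t/N$. So the second sum in \eqref{eq:residual} contributes at most $C\sum_{j\in V}\iota_j(\iota_j+\delta^2)\le C\delta$.

Let $e_\infty$ be the product of the bets averaged over all plans. The last bet has conditional mean one, so
\[
\E|e_\infty-h|\le\E|\psi_{I_m}-u_{I_m}|+\E\big|h-\E[h\mid D_{I_m},W]\big| .
\]
By the Efron--Stein inequality and \eqref{eq:influence}, the square of the last term is at most
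\[
\sum_j\PP(j\notin I_m)\|\Delta_jh\|^2\le C_1\eta+(n-N+1)C_1^2\delta^2=C_1\eta+o(1).
\]
Choose $B$ so large that $\E|\bar e-e_\infty|\le1/n$. We have shown that
\[
\limsup_n\E|\bar e-h|\le\frac2\alpha\sup_{k>d}k(1-\eta)^{(k-1)/2}+\sqrt{C_1\eta}.
\]
The right side vanishes as $d\to\infty$ and then $\eta\to0$. Since $\E L^2\le e^{C_0}$ and $0\le\alpha h\le1$,
\[
\E_Q\big|\min\{1,\alpha\bar e\}-\alpha h\big|\le\big(e^{C_0}\,\E|\bar e-h|\big)^{1/2}.
\]
By \eqref{eq:smooth}, $\E_Q[\alpha h]\ge\bor(\alpha)-1/(\kappa-1)-\gamma$. Letting $\kappa\to\infty$ and $\gamma\to0$, a diagonal choice of the parameters proves (ii).

\textbf{Proof that (iii) implies (i).} Let $F$ attain the maximum in \eqref{eq:adjoint}, and put $v_j=\mathcal T_jF$. Then
\[
\sum_j\|v_j\|^2=\chi_n,\qquad\E\rho(v)^2\ge(\E[F\rho(v)])^2=\chi_n^2,\qquad|v_j|\le\delta':=2\delta/\sqrt{p_*}.
\]
Let $M=\prod_j(1+v_j)$. Both $\E M^2$ and $\E L^4$ are bounded. We will prove
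\begin{equation}\label{eq:ML}
\limsup_n\E[ML]\le1,
\end{equation}
and the same argument applies with $-v$ in place of $v$.

This suffices. Indeed, $\E[ML]=\E\prod_j(1+\rho_j)$, where $\rho_j=\E[\xi_jv_j\mid W]$ satisfies $\sum_j|\rho_j|\le C$ and $\sum_j\rho_j^2\le C_0\delta'^2$. Averaging over the two signs gives
\[
1+o(1)\ge\E\cosh\rho(v)\ge1+\chi_n^2/2 .
\]

To prove \eqref{eq:ML}, define a law $\tilde P$ as follows. Draw $(W,R')$ as $(W,R)$ is drawn under $P$. Independently for each $j$, set $R_j=R_j'$ with probability $1-\delta'$. Otherwise draw $R_j$ from the density $1+v_j(W_j,\cdot)/\delta'$ with respect to its baseline law. Three facts follow.
\begin{itemize}
\item The pair $(W,R)$ has density $M$ with respect to $P$.
\item Given $R'$, the outcomes $f_j(W_j,R_j)$ come from a random table that satisfies Hypothesis~\ref{hypo} and is independent of $W$.
\item After averaging over $W$, the vector $R$ is $R'$ with each coordinate resampled from its baseline law with probability $\delta'$. This is because $v_j$ has mean zero over $W_j$.
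\end{itemize}

Fix $\eta>0$ with $1/\eta$ an integer, and let $t\ge0$. Choose a $(1/\eta)$-Lipschitz function $\tau$ with $\one\{x>t+\eta\}\le\tau(x)\le\one\{x>t\}$, and put $g(R)=\E[\tau(L)\mid R]$. Then
\[
\sum_j\|\Delta_jg\|^2\le\eta^{-2}\sum_j\Big\|L-\frac{L}{1+\xi_j}\Big\|^2\le\eta^{-2}C_0e^{C_0}.
\]
The third fact and the Hoeffding decomposition give
\begin{equation}\label{eq:stable}
\E_{\tilde P}(g(R)-g(R'))^2\le2\delta'\sum_j\|\Delta_jg\|^2\to0 .
\end{equation}

For $a\in\{\eta,2\eta,\dots,1-\eta\}$, let $\phi_a$ be the level-$a$ test supplied by (iii). Let $\phi_1=1$. For $a<1$, let $t_a(R)$ be the smallest $x$ with $P(L>x\mid R)\le a$. The Neyman--Pearson lemma, applied given $R$, shows that $\bor(a)=\E[(L-t_a)_++a\,t_a]$. Validity gives $\E[\phi_aL]\le\E[\phi_a(L-t_a)_++a\,t_a]$. Hence (iii) forces $\E[(1-\phi_a)(L-t_a)_+]\to0$. If $g(R)\le a$, then $t_a\le t+\eta$. Therefore
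\begin{equation}\label{eq:reject}
\E\big[(1-\phi_a)\one\{L>t+2\eta,\ g(R)\le a\}\big]\to0 .
\end{equation}
This also holds under $\tilde P$, since $\E M^2$ is bounded.

Let $a(R')$ be the smallest multiple of $\eta$ that is at least $\min\{1,g(R')+\eta\}$. By \eqref{eq:stable}, $g(R)\le a(R')$ with $\tilde P$-probability tending to one. Use \eqref{eq:reject}, and then validity given $R'$, to obtain
\[
\tilde P(L>t+2\eta)\le\E_{\tilde P}\,\phi_{a(R')}+o(1)\le\E_{\tilde P}\,a(R')+o(1)\le P(L>t)+2\eta+o(1),
\]
uniformly in $t$. Integrating over $0\le t\le x$ gives $\E[M\min\{L,x\}]\le1+2\eta(1+x)+o(1)$. Also $\E[M(L-x)_+]\le\|M\|\,\|L^2\|/x\le C/x$. Letting $\eta\to0$ and then $x\to\infty$ proves \eqref{eq:ML}.
\end{proof}

Condition (i) holds in many common models.

\begin{coro}\label{coro}
Statement (ii) of Theorem~\ref{theo:main} holds in each of the following cases.
\begin{enumerate}
\item[(a)] Assumption~\ref{assu:local} holds with $\E_P[\xi_i\mid W_i,Y_i]=0$, each unit's treatment enters $\xi_i$ for at most $d_n$ other units $i$, and $(d_n+1)\max_{i,W}\E_P[\xi_i^2\mid W]\to0$.
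\item[(b)] Assumption~\ref{assu:linear} holds with $\Lambda$ the identity and $\max_i\sum_jA_{ij}^2\to0$. Here $P$ is the model with $\theta=0$, and $R_i=\Sigma^{-1/2}(Y_i-f_i(W_i))$.
\end{enumerate}
\end{coro}

\begin{proof}
(a) The variables $\rho_i=\E_P[\xi_iv_i\mid W]$ have mean zero. Each nonempty set of treatments indexes a nonzero Hoeffding component in at most $d_n+1$ of them. Hence
\[
\E\rho(v)^2\le(d_n+1)\sum_i\E\rho_i^2\le(d_n+1)\max_{i,W}\E_P[\xi_i^2\mid W]\;\E_Pv^2 .
\]

(b) Put $m_i=\theta\Sigma^{-1/2}H_i$. Then $\sum_i\E|m_i|^2\le C$ and $\sum_i\E|m_i|^4\le C\max_i\sum_jA_{ij}^2\to0$. For a suitable $\delta_n\to0$, the event $\mathcal E=\{\max_i|m_i|\le\delta_n^2,\ \sum_i|m_i|^2\le C_0\}$ thus has probability at least $1-C/C_0-o(1)$. Define $Q'$ by
\[
\xi_i=m_i^\top R_i\,\one\{|R_i|\le1/\delta_n\}\,\one_{\mathcal E}.
\]
It satisfies Assumption~\ref{assu:local}. On $\mathcal E$, the square-root densities of $R_i$ under $Q$ and $Q'$, relative to $P$, both equal $1+m_i^\top R_i/2+o(|m_i|)$ in $L^2$, uniformly in $i$. The Hellinger bound for product measures shows that $Q$ and $Q'$ are within total variation distance $C/C_0+o(1)$.

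For $Q'$ we have $\rho(v)=\one_{\mathcal E}\sum_{i\ne j}A_{ij}Z_j^\top\varphi_i(W_i)$, where $\E\varphi_i=0$ and $\E|\varphi_i|^2\le C\,\E_Pv_i^2$. In this sum, the $(i,j)$ term is uncorrelated with all others except the $(j,i)$ term. So $\chi_n\le C\max_i\sum_jA_{ij}^2\to0$. Apply Theorem~\ref{theo:main} to $Q'$ and let $C_0\to\infty$ slowly.
\end{proof}

Case (b) includes complete graphs and graphs with hubs. Case (a) permits nonlinear exposures, interactions with a unit's own treatment, and binary outcomes. Its centering condition says only that $P$ and $Q$ give each $D_i$ the same marginal law. When the signal is spread evenly, so that $\E_P[\xi_i^2\mid W]=O(1/n)$, it covers every graph with $d_n=o(n)$.

This range cannot be extended to all graphs. Take $K=1$, $\pi_1=1/2$, $n$ even, and $Y_i=R_i$ uniform on $\{-1,1\}$ under $P$. Put $s_i=2W_i-1$ and
\[
\xi_i=n^{-1/2}\,Y_is_i\operatorname{sign}\Big(\sum_{j\ne i}s_j\Big).
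\]
The statistic $v=n^{-1/2}\sum_iY_is_i$ has $|\rho(v)|=1$ unless $\sum_js_j=0$. So $\chi_n\not\to0$, and at some level every valid test falls short of the oracle.

\subsection{With a linear exposure}
We now analyze Algorithm~\ref{alg:linear}, starting with two elementary lemmas.

\begin{lemm}\label{lemm:quad}
Let $A$ have zero diagonal and $\|A\|_F\le1$, and let $\Omega(w)$ be fixed symmetric matrices. Then $\sum_iH_i^\top\Omega(W_i)H_i$ has mean $\|A\|_F^2\,\E\tr\{\Omega(W_1)\Sigma_W\}$ and variance at most $C\|A\|_\op^2$. Also $\sum_i\E|H_i|^4\le C\|A\|_\op^2$.
\end{lemm}

\begin{proof}
The mean follows from the independence of $H_i$ and $W_i$. Every row and column of $A$ has Euclidean norm at most $\|A\|_\op$. Since $\E|H_i|^4\le C(\sum_jA_{ij}^2)^2$, this gives the last claim. Resampling $W_l$ changes the sum by at most
\[
C\Big(|H_l|^2+\Big|\sum_iA_{il}\Omega(W_i)H_i\Big|+\sum_iA_{il}^2\Big).
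\]
The squares of the middle term sum over $l$ to at most $C\|A\|_\op^2\sum_i|H_i|^2$. The Efron--Stein inequality finishes the proof.
\end{proof}

\begin{lemm}\label{lemm:shift}
Let $X$ have the same law under $P$ and $Q$. Suppose that, given $X$, the remaining data are Gaussian with the same covariance under both laws, and that the two means are at Mahalanobis distance $\varrho(X)$. If $\E_P\phi\le\alpha$, then $\E_Q\phi\le\Phi(r-z_\alpha)+\PP(\varrho(X)>r)$ for every $r\ge0$.
\end{lemm}

\begin{proof}
On $\{\varrho(X)\le r\}$, the Neyman--Pearson lemma gives $\E_Q[\phi\mid X]\le\Phi(\Phi^{-1}(\E_P[\phi\mid X])+r)$. The map $x\mapsto\Phi(\Phi^{-1}(x)+r)$ is increasing and concave, so Jensen's inequality applies.
\end{proof}

\begin{theo}[Linear exposure]\label{theo:linear}
Let Assumption~\ref{assu:linear} hold with $\|A\|_\op\to0$. Then every valid test has power at most $\Phi(\lambda-z_\alpha)+o(1)$.

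Suppose further that $n_0=o(n)$ and $B\to\infty$, at any rate, and that when $\theta=0$,
\begin{equation}\label{eq:pilot}
\hat\Sigma\to\Sigma\quad\text{and}\quad\|A\|_\op^2\sum_i\max_w|\hat f_i(w)-f_i(w)|^2\to0\quad\text{in probability}.
\end{equation}
Then, for fixed $\gamma$, the power of Algorithm~\ref{alg:linear} converges to
\[
\alpha\gamma+(1-\gamma)\,\Phi\Big(\frac{\lambda}{\sqrt{1+\gamma}}-z_\alpha\Big).
\]
In particular, it converges to $\Phi(\lambda-z_\alpha)$ if $\gamma\to0$ slowly enough.
\end{theo}

For a $d$-regular graph, $\|A\|_\op=\sqrt{d/n}$, so the first condition says $d=o(n)$. Suppose $f_i$ is linear in a fixed number of bounded features whose average Gram matrix has eigenvalues bounded away from zero. Then least squares makes the sum in \eqref{eq:pilot} $O_P(n/n_0)$, and $n_0=\lceil n\|A\|_\op\rceil$ suffices.

\begin{proof}
Let $P$ be the model with $\theta=0$ and $Q$ the model with the given $\theta$. Let $U_i^0$ be the score $U_i$ computed with the true $f_i$ and $\Sigma$. Define
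\[
\Omega(w)=\frac{\Lambda(w)^\top\Sigma^{-1}\Lambda(w)}{\nu(\Sigma)},\qquad T^0=\sum_iH_i^\top U_i^0,\qquad\mathcal V=\sum_iH_i^\top\Omega(W_i)H_i .
\]
By Lemma~\ref{lemm:quad}, $\mathcal V\to1$ in probability. Lemma~\ref{lemm:shift}, with $X=W$ and $\varrho=\lambda\sqrt{\mathcal V}$, gives the upper bound.

Given $W$, the statistic $T^0$ is $N(0,\mathcal V)$ under $P$ and $N(\lambda\mathcal V,\mathcal V)$ under $Q$. The log likelihood ratio is $\lambda T^0-\lambda^2\mathcal V/2$. By Le Cam's first lemma, events whose $P$-probability vanishes also have vanishing $Q$-probability. By \eqref{eq:u}, the claimed limit is the mean of $\alpha u(1,\cdot)$ under $N(\lambda,1)$. It therefore suffices to prove that $\bar e-u(1,T^0)\to0$ in $P$-probability. We work under $P$ from now on.

\emph{Step 1: the pilot.} The products $Z_j^\top U_i^0$, $i\ne j$, are orthonormal. The squared Frobenius norm of $A$ on $V$ is at most one and has mean $N(N-1)/\{n(n-1)\}\to1$. So restricting and rescaling $A$ changes $T^0$ by $o_P(1)$. Condition on the pilot, and let $A$ and $T^0$ now denote the restricted and rescaled versions. Write
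\[
U_i=U_i^0+U_i^1,\qquad U_i^1=\Xi(W_i)\varepsilon_i+\mu_i(W_i),\qquad\bar\mu_i=\max_w|\mu_i(w)| .
\]
By \eqref{eq:pilot}, the quantity $a=\|A\|_\op+\max_w\|\Xi(w)\|_\op+\|A\|_\op|\bar\mu|$ tends to zero in probability. We may assume $a\le1$. Also $a\ge N^{-1/2}$.

\emph{Step 2: cancellation of the increments.} For $I\subseteq V$ with $|I|=t$, let $T_I=\sum_{i,j\in I}A_{ij}Z_j^\top U_i$ and $u_I=u(v_t,T_I)$. For $j\in I$ put
\[
G_j=\sum_{i\in I}A_{ij}U_i,\qquad x_j=Z_j^\top G_j,\qquad y_j=U_j^\top\sum_{i\in I}A_{ji}Z_i .
\]
Then $T_I-T_{I\setminus j}=x_j+y_j$. The key identity is
\begin{equation}\label{eq:key}
\sum_{j\in I}x_j=\sum_{j\in I}y_j=T_I .
\end{equation}
Let $q(x)=\min\{x^2,|x|^3\}$. A bet is skipped only if $|G_j|$ exceeds a positive constant, so
\[
u_{I\setminus j}b_{I,j}=(u+2x_j\partial_su)(v_{t-1},T_I-x_j-y_j)+O(q(|G_j|)).
\]
Taylor expansion gives, with $u$ and its derivatives evaluated at $(v_{t-1},T_I)$,
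\[
u_{I\setminus j}b_{I,j}=u+(x_j-y_j)\partial_su+\big(\tfrac12y_j^2-\tfrac32x_j^2-x_jy_j\big)\partial_s^2u+O\big(q(|G_j|)+q(y_j)\big).
\]
The heat equation and $t(v_t-v_{t-1})=2v_t$ give $t(u-u_I)=v_t\partial_s^2u+O(t/N^2)$. When we sum over $j$, the first-order terms cancel by \eqref{eq:key}. Thus
\begin{equation}\label{eq:rlinear}
|r_I|\le C\Big(\big||x|^2-v_t\big|+\big||y|^2-v_t\big|+|x^\top y|+\sum_{j\in I}\{q(|G_j|)+q(y_j)\}+\frac t{N^2}\Big).
\end{equation}

\emph{Step 3: moment bounds.} Take $I=I_t$, and let $A_I$ be the corresponding submatrix. Superscripts $0$ and $1$ denote the parts coming from $U^0$ and $U^1$. We have $\E\|A_I\|_F^2=v_t\le t/N$. Separating the centered and the mean parts of $U^1$ gives
\begin{equation}\label{eq:second}
\E\sum_{j\in I}\{|G_j^0|^2+(y_j^0)^2\}\le\frac{Ct}N,\qquad\E\sum_{j\in I}\{|G_j^1|^2+(y_j^1)^2\}\le\frac{Ca^2t}N .
\end{equation}
In particular $\E|r_I|\le Ct/N$. We next show that $\E|r_I|\le Ca$.

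Given $I$ and $W$, write $x^0=\mathbf Xg$ and $y^0=\mathbf Yg$, where $g$ is a standard Gaussian vector. Then $\|\mathbf X\|_\op\le Ca$ and $\|\mathbf X\|_F\le C$. The rows of $\mathbf Y$ are orthogonal, with norms at most $C|H_j|$, where $H_j$ is computed from $A_I$. Also $\tr(\mathbf X^\top\mathbf Y)=0$, because $x_j^0$ does not involve $\varepsilon_j$, whereas $y_j^0$ involves no other error.

We use the bound $\Var(g^\top\mathbf Mg)\le2\|\mathbf M\|_F^2$ and Lemma~\ref{lemm:quad}. They show that the conditional variances of $|x^0|^2$, $|y^0|^2$ and $(x^0)^\top y^0$ have expectation at most $Ca^2$. The three conditional means are
\[
\sum_{i,j\in I}A_{ij}^2Z_j^\top\Omega(W_i)Z_j,\qquad\sum_{j\in I}H_j^\top\Omega(W_j)H_j,\qquad0 .
\]
Given $I$, the first two have mean $\|A_I\|_F^2$ and variance at most $Ca^2$. For the second this is Lemma~\ref{lemm:quad}. For the first it follows from the Efron--Stein inequality and
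\[
\sum_l\Big(\sum_i(A_{il}^2+A_{li}^2)\Big)^2\le4a^2 .
\]
This last sum also bounds $\Var\|A_I\|_F^2$, because the events that two disjoint pairs lie in $I$ are nonpositively correlated. Together with \eqref{eq:second}, these facts bound the expectations of the first three terms of \eqref{eq:rlinear} by $Ca$.

For the fourth term, use $q(s+s')\le C(|s|^3+s'^2)$. We have
\[
\sum_j\E(|G_j^0|^3+|y_j^0|^3)\le C\sum_j\Big(\sum_i(A_{ij}^2+A_{ji}^2)\Big)^{3/2}\le Ca,
\]
and \eqref{eq:second} handles the rest. So $\E|r_{I_t}|\le C\min\{a,t/N\}$, and Lemma~\ref{lemm:order} gives
\[
\E|\psi_V-u(1,T_V)|\le Ca\{1+\log(1/a)\}.
\]
Finally, $T_V-T^0$ has mean zero. Its variance is at most $\sum_j\E(x_j^1+y_j^1)^2\le Ca^2$, with the terms computed for $I=V$. Hence $\psi_V-u(1,T^0)\to0$ in probability.

\emph{Step 4: finitely many orders.} Fix an order. Let $b_t$ be the $t$-th bet, $G_{(t)}$ the vector used in it, $e_t=b_1\cdots b_t$ and $e=e_N$. Since $b\log b\le(b-1)+(b-1)^2$,
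\[
\E[e\log e]\le\sum_t\E[e_{t-1}(b_t-1)^2]\le C\,\E\Big[e\sum_t|G_{(t)}|^2\Big].
\]
The $t$-th bet does not involve the error of the $t$-th unit. So under the law with density $e$, that error is still $N(0,\Sigma)$ given the earlier data and the unit's own treatment. The parts of the scores that are linear in the errors are thus martingale differences, and they contribute at most $C\|A\|_F^2$. The mean parts contribute at most $C|A^\top\bar\mu|^2\le C$, since $A$ is nonnegative. Hence $\E[e\log e]\le C$.

Given the data, the $e^{(l)}$ are i.i.d.\ with mean $\psi_V$. Truncating them at $s>1$ gives $\E|\bar e-\psi_V|\le C/\log s+s/\sqrt B$. This tends to zero with $s=B^{1/4}$, which completes the proof.
\end{proof}

\subsection{Comparison with focal units}
\begin{prop}\label{prop:focal}
Let Assumption~\ref{assu:linear} hold with $\Lambda$ the identity and $\|A\|_\op\to0$.
\begin{enumerate}
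\item[(a)] Fix a set of treatment paths with probability above $1/2$. Choose $\lfloor n/2\rfloor$ focal units uniformly among the units with such a path, or arbitrarily if there are too few. Every valid test that uses only the outcomes of the focal units has power at most $\Phi(\lambda/\sqrt2-z_\alpha)+o(1)$.
\item[(b)] Let $K=1$ and $\pi_1=1/2$, and let the graph consist of $n/2$ disjoint pairs with equal weights. Let $\mathcal C$ be any random object drawn from $W$ that determines a focal set and its treatments. Suppose a test uses only $\mathcal C$, $W$ and the focal outcomes, and has conditional level $\alpha$ given $\mathcal C$ for every fixed value of those outcomes. Then its power is at most $\Phi(\lambda/\sqrt2-z_\alpha)$.
\end{enumerate}
\end{prop}

Part (a) covers Algorithms 2 and 4 of \citet{han}, and their Algorithm~1 with equal folds, for every test statistic. Part (b) covers every conditioning mechanism in the sense of \citet{basse}. On regular graphs of fixed degree and with a fixed spillover per neighbor, $\lambda^2$ is proportional to $n$. These tests therefore need at least twice as many units as Algorithm~\ref{alg:linear}, asymptotically.

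\begin{proof}
(a) Let $F$ be the focal set, $\mathcal W$ the set of eligible paths, and $p_0$ its probability. Given $(W,F)$, the focal outcomes are shifted by
\[
\varrho^2=\theta^2\sum_{i\in F}H_i^\top\Sigma^{-1}H_i .
\]
By Lemma~\ref{lemm:quad} with $\Omega(w)=\Sigma^{-1}\one\{w\in\mathcal W\}$, the same sum over all eligible units tends to $p_0\lambda^2$ in probability. The sampling fraction tends to $1/(2p_0)$. The sampling variance is at most $C\sum_i|H_i|^4$, which tends to zero in probability. So $\varrho^2\to\lambda^2/2$, and Lemma~\ref{lemm:shift} applies.

(b) Here every unit's squared standardized shift is $\lambda^2/n$. Define a comparison law by removing the shift from each focal unit whose partner is not focal. Under this law, the focal outcomes are independent of $W$ given $\mathcal C$, so the test rejects with probability at most $\alpha$. At most $n/2$ shifts were removed. Apply Lemma~\ref{lemm:shift} with $X=(W,\mathcal C)$ and $r=\lambda/\sqrt2$.
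\end{proof}

\section{Discussion}
\paragraph{Interference that imitates a direct effect.} When $\chi_n$ does not tend to zero, Theorem~\ref{theo:main} shows that the oracle is out of reach at some level. We have not determined the best attainable power in that case.

\paragraph{Computation and finite samples.} Validity is exact, but the optimality results are asymptotic and concern local alternatives. The bets of Theorem~\ref{theo:main} depend on the alternative and are not claimed to be efficiently computable. Algorithm~\ref{alg:linear} is efficient and does not need $\theta$. We have not studied its power at moderate sample sizes or the best choice of $\gamma$ there.

\paragraph{Other procedures.} Proposition~\ref{prop:focal} concerns a single focal set. Tests that aggregate several focal sets are not covered by it, although they remain subject to the upper bounds that our tests attain. \citet{han} also give tests under a time fixed effect model. Those tests rely on assumptions beyond Hypothesis~\ref{hypo}, so they lie outside our comparison and can be more powerful when those assumptions hold.

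\end{document}
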